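\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Jb}{J^{\mathrm b}}
\newcommand{\Ji}{J^{\mathrm{ir}}}
\newcommand{\hJ}{\widehat J}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\LIP}{LIP}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\vol}{vol}
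\DeclareMathOperator{\exc}{exc}
\newcommand{\on}{\:\mbox{\rule{0.1ex}{1.2ex}\rule{1.1ex}{0.1ex}}\:}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Approximation of metric manifolds with optimal volume]{Metric fundamental classes and approximation with optimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marti and Soultanis proved that three properties of a closed oriented metric $n$-manifold with finite volume and finite Nagata dimension are equivalent: having a metric fundamental class, a bound $D$ on the local index of Lipschitz maps, and being a limit of Lipschitz manifolds with controlled volume. We remove the hypothesis on the Nagata dimension and determine the best constant in the volume control. For $n\ge3$ this constant is at most $D$, and geodesic spaces are limits of smooth Riemannian manifolds with constant $2^nD/\omega_n$. Both factors in front of $D$ are optimal.

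These results follow from a description of all weak limits of the volume measures of approximating sequences. It holds for every metric on a closed oriented smooth manifold of dimension at least three, including metrics of infinite Hausdorff measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $M$ be a closed, connected, oriented smooth $n$-manifold with a fixed Riemannian metric. By a \emph{metric $n$-manifold} we mean a space $X=(M,d)$, where $d$ is any metric inducing the topology of $M$. If $d$ is geodesic, then $X$ is a Gromov--Hausdorff limit of Riemannian metrics on $M$, by a theorem of Ferry--Okun \cite{FO}. We ask how small the volumes of such approximations can be. The answer involves the integral currents of Ambrosio--Kirchheim \cite{AK}.

\begin{definition}\label{def:class}
A \emph{fundamental cycle} of $X$ is an integral current $T\in\bI_n(X)$ such that $\partial T=0$ and $h_\#T=\deg(h)\,\bb M$ for all Lipschitz maps $h\colon X\to M$. If $\Ha^n(X)<\infty$ and in addition $\norm T\le C\Ha^n$ for some $C$, then $T$ is called a \emph{metric fundamental class}.
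\end{definition}

For surfaces of finite area, Ntalampekos--Romney \cite{NR1,NR2} constructed polyhedral approximations whose area is locally bounded by a universal multiple of $\Ha^2$. Basso--Marti--Wenger \cite{BMW} showed that a metric manifold of finite volume has a metric fundamental class if $n=2$, or if it is linearly locally contractible (LLC). Their result was extended to non-orientable manifolds and manifolds with boundary by Marti \cite{Marti}, and to non-compact and singular spaces by Cavallucci--Marti--Mondino--Perales \cite{CMMP}.

\medskip
Marti--Soultanis \cite[Theorem 1.2]{MS} connected the two subjects in all dimensions. Assuming that $X$ has finite volume and finite Nagata dimension, they proved that conditions (1)--(3) in Theorem \ref{thm:main} below are equivalent. The Nagata dimension enters in their proof of (2)$\implies$(3), where $X$ is mapped to simplicial complexes of bounded dimension \cite[Section 6]{MS}. The resulting volume constant depends on the Nagata dimension and on the constant in its definition, and the approximating spaces are Lipschitz manifolds. They also show that finite volume does not imply finite Nagata dimension \cite[Appendix A]{MS}.

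\medskip
We prove the equivalence without the Nagata dimension, obtain smooth Riemannian approximations of geodesic spaces, and compute the least possible volume of the approximations.

\subsection{Main results}
For $n=2$, conditions (1)--(3) below always hold by \cite[Theorem 1.3]{BMW}, \cite[Theorem 4.1]{MS} and \cite[Theorem 1.1]{NR2}. We therefore assume from now on that $n\ge3$. We write $\omega_n$ for the volume of the Euclidean unit ball and $\iota(f,x)$ for the local index of $f$ at $x$, see Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
For a metric $n$-manifold $X=(M,d)$ with $\Ha^n(X)<\infty$, the following are equivalent.
\begin{itemize}
\item[(1)] $X$ has a metric fundamental class.
\item[(2)] For some $D>0$, every Lipschitz map $f\colon X\to\R^n$ satisfies $|\iota(f,\cdot)|\le D$ almost everywhere on every Borel set on which it is bi-Lipschitz.
\item[(3)] For some $C>0$, there are spaces $X_k$ bi-Lipschitz equivalent to $M$ and homeomorphisms $\varphi_k\colon X\to X_k$ that are $\epsilon_k$-isometries, $\epsilon_k\to0$, with
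\[
\limsup_{k\to\infty}\Ha^n(\varphi_k(K))\le C\,\Ha^n(K),\qquad K\subset X\text{ compact}.
\]
\end{itemize}
If $X$ is geodesic, they are also equivalent to the following.
\begin{itemize}
\item[(4)] For some $C'>0$, there are smooth Riemannian metrics $g_k$ on $M$ whose distance functions converge uniformly to $d$, with
\[
\limsup_{k\to\infty}\vol_{g_k}(K)\le C'\,\Ha^n(K),\qquad K\subset X\text{ compact}.
\]
\end{itemize}
The least admissible constants satisfy
\begin{equation}\label{eq:constants}
\frac{\omega_n}{2^n}\,D\le C\le D,\qquad D\le C'\le\frac{2^n}{\omega_n}\,D .
\end{equation}
\end{theorem}

A closed Riemannian manifold is $(1+\delta)$-bi-Lipschitz to a piecewise flat one for every $\delta>0$, see \cite{CMS}. Thus (4) also gives polyhedral approximations, as in dimension two.

\medskip
The next theorem is more precise and makes no assumption on the metric. An integer rectifiable current $T$ has a multiplicity $\theta_T\ge0$ and, at almost every point $x$ with $\theta_T(x)>0$, a normed tangent space $V_T(x)$. To an $n$-dimensional normed space $V$ we attach two quantities. The first is the ratio $v(V)$ of the volume of the unit ball to that of the largest inscribed ellipsoid. For the second, embed $V$ linearly and isometrically in $\ell^\infty$, take a parallelepiped $Q\subset V$ with $\Ha^n(Q)=1$, and set
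\[
\beta(m,V)=\inf\Big\{\int\theta_R\,d\Ha^n:\ R\in\bI_n(\ell^\infty),\ \partial R=m\,\partial\bb Q\Big\},\qquad m=0,1,2,\dots
\]
We will see in Section \ref{sec:currents} that $\beta(m,V)$ does not depend on the choices, and that
\begin{equation}\label{eq:beta}
1\le v(V)\le\frac{2^n}{\omega_n},\qquad \frac{\omega_n}{2^n}\,m\le\beta(m,V)\le m.
\end{equation}

\begin{theorem}\label{thm:measures}
Let $X=(M,d)$ be any metric $n$-manifold and let $\nu$ be a finite Borel measure on $X$.
\begin{itemize}
\item[(i)] There are metrics $d_k$ on $M$, bi-Lipschitz equivalent to the Riemannian distance, with $d_k\to d$ uniformly and $\Ha^n_{d_k}\rightharpoonup\nu$, if and only if $X$ has a fundamental cycle $T$ with
\[
\beta(\theta_T,V_T)\,\Ha^n\le\nu.
\]
\item[(ii)] Let $X$ be geodesic. There are smooth Riemannian metrics $g_k$ on $M$ with $d_{g_k}\to d$ uniformly and $\vol_{g_k}\rightharpoonup\nu$, if and only if $X$ has a fundamental cycle $T$ with
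\[
\theta_T\,v(V_T)\,\Ha^n\le\nu.
\]
\end{itemize}
\end{theorem}

Both densities are understood to be zero where $\theta_T=0$.

\begin{corollary}\label{cor:best}
Let $T$ be a metric fundamental class of $X$. The least constants in Theorem \ref{thm:main} are
\[
D=\norm{\theta_T}_{L^\infty(\Ha^n)},\quad C=\norm{\beta(\theta_T,V_T)}_{L^\infty(\Ha^n)},\quad C'=\norm{\theta_T\,v(V_T)}_{L^\infty(\Ha^n)}.
\]
None of the factors in $C\le D$, $D\le C'$ and $C'\le 2^nD/\omega_n$ can be improved.
\end{corollary}

\begin{proof}
The formulas are established in the proof of Theorem \ref{thm:main}. Let $V$ be $\R^n$ with the maximum norm. Then $v(V)=2^n/\omega_n$, and $\beta(m,V)=m$ because $V$ is a $1$-Lipschitz retract of $\ell^\infty$. So the torus $V/\Z^n$ has $C=D=1$ and $C'=2^n/\omega_n$. A Riemannian manifold has $C'=D=1$.
\end{proof}

We do not claim that the remaining inequality in \eqref{eq:constants} is optimal. Whether $\beta(m,V)=m$ for all $m$ and $V$ is a form of Busemann's problem on the minimality of flat regions in normed spaces \cite{AT,BI}, which we do not address.

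\medskip
The following corollary removes the Nagata dimension from \cite[Corollary 1.3]{MS} and replaces the constant there by $1$.

\begin{corollary}\label{cor:llc}
Let $X=(M,d)$ be an LLC metric $n$-manifold with $\Ha^n(X)<\infty$. There are metrics $d_k$, bi-Lipschitz equivalent to the Riemannian distance, with $d_k\to d$ uniformly and $\Ha^n_{d_k}\rightharpoonup\Ha^n_d$. They can be chosen to be smooth Riemannian distances if and only if $X$ is geodesic and almost all of its tangent norms are Euclidean.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1 and Corollary 1.2]{BMW}, $X$ is rectifiable and has a metric fundamental class. It has multiplicity one almost everywhere by construction, see also \cite[Lemma 5.1]{Marti}, and it is the only fundamental cycle. Now apply Theorem \ref{thm:measures} with $\nu=\Ha^n_d$. Note that $v(V)=1$ only for Euclidean $V$, and that compact limits of geodesic spaces are geodesic.
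\end{proof}

A family of spaces is \emph{uniformly locally contractible} if for each $R>0$ there is $r>0$ such that, in every member, each ball of radius $r$ contracts in the concentric ball of radius $R$. Such families of Riemannian manifolds with bounded volume were studied by Greene--Petersen \cite{GP}. We can now say which metric manifolds are their limits.

\begin{corollary}\label{cor:gp}
A geodesic metric $n$-manifold has a fundamental cycle if and only if it is the Gromov--Hausdorff limit of a uniformly locally contractible sequence of closed Riemannian $n$-manifolds with bounded volume.
\end{corollary}

\begin{proof}
Given a fundamental cycle, take $g_k$ from Theorem \ref{thm:measures}(ii). Since $d_{g_k}\to d$ uniformly, the identity maps between $X$ and $(M,g_k)$ are uniformly equicontinuous in both directions. Hence the sequence inherits uniform local contractibility from $X$. Conversely, let $X_k\to X$ be a sequence as in the statement. By Petersen \cite{Pet}, for large $k$ there are homotopy equivalences $X_k\to X$ that are $\epsilon_k$-isometries, $\epsilon_k\to0$. They have degree one for suitable orientations, so Theorem \ref{thm:lower} applies to a subsequence.
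\end{proof}

\subsection{Outline}
Section \ref{sec:index} proves (1)$\iff$(2) directly. We use local indices of charts as the multiplicities of a current. This was done in \cite{BMW,CMMP} under hypotheses that make the indices equal to $\pm1$, and the implication (1)$\implies$(2) is \cite[Theorem 4.1]{MS}. Those papers treat the purely unrectifiable part of $X$ with Bate's theorem \cite{Bate}. We use instead a maximal function estimate, modelled on the proof of the rectifiability criterion in \cite[Sections 7 and 8]{AK}.

\medskip
The approximations are constructed in Sections \ref{sec:poly} and \ref{sec:approx}. We map $X$ almost isometrically to $\ell^\infty_N$ and approximate the image of a fundamental cycle by a polyhedral cycle. This costs arbitrarily little volume however large $N$ is, so no bound on the dimension is needed. We then parametrize the polyhedral cycle by $M$, without cancellation and uniformly close to the given map. This is a localized form of an argument of White \cite{White1,White2}; related constructions appear in \cite{MW,MS} and in the theory of Lebesgue area \cite{FedArea}. For geodesic $X$ we finally correct the distances along thin tubes, in the spirit of \cite{FO} and \cite{Iv98}, at a negligible cost in volume.

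\medskip
Section \ref{sec:lower} contains the converse. The cycle is found by compactness as in \cite[Theorem 7.1]{MS}, and we add a sharp lower bound for the limit measure. The density $v$ is that of Ivanov's inscribed Riemannian volume. Ivanov \cite{Iv09} proved that this volume is semi-elliptic and that it makes Riemannian and Finsler filling volumes agree. Theorem \ref{thm:measures}(ii) is a counterpart of these results for uniform approximation of arbitrary metrics.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric notions}
We write $B(x,r)$ and $N_r(A)$ for open balls and neighborhoods, $\bar N_r(A)=\{\dist(\cdot,A)\le r\}$, and $\LIP(f)$ for the Lipschitz constant of $f$. An \emph{$\epsilon$-isometry} changes distances by at most $\epsilon$ and has $\epsilon$-dense image. The space $\ell^\infty_N$ is $\R^N$ with the maximum norm $\norm\cdot$, while $|\cdot|$ is the Euclidean norm. Maps into $\ell^\infty$ or $\ell^\infty_N$ extend from subsets with the same Lipschitz constant.

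The letter $M$ always refers to the Riemannian distance and $X$ to $d$. The identity $X\to M$ is a uniform limit of Lipschitz maps \cite[Lemma 2.1]{BMW}, which eventually have degree one. By the Lebesgue number lemma there is a function $\kappa$, with $\kappa(r)\to0$ as $r\to0$, such that every subset of $X$ of diameter at most $r$ lies in a connected open set of diameter at most $\kappa(r)$.

To compare finite Borel measures on a metric space we use the \emph{excess}
\[
\exc(\mu,\nu)=\sup\Big\{\int u\,d\mu-\int u\,d\nu:\ 0\le u\le1,\ \LIP(u)\le1\Big\}.
\]
It satisfies the triangle inequality and vanishes if $\mu\le\nu$. On a compact space, $\mu_k\rightharpoonup\nu$ implies $\exc(\mu_k,\nu)\to0$. In turn, $\exc(\mu_k,\nu)\to0$ implies that a subsequence of $(\mu_k)$ converges weakly to a measure $\nu_0\le\nu$.

\subsection{Rectifiability}
A set is \emph{$n$-rectifiable} if countably many Lipschitz images of subsets of $\R^n$ cover $\Ha^n$-almost all of it. It is \emph{purely $n$-unrectifiable} if it meets each such image in a null set.

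We use the following results of Kirchheim \cite{Kir}. A Lipschitz map $\varphi$ from a compact set $K\subset\R^n$ to a metric space has a metric differential $\md_y\varphi$, which is a seminorm, at almost every $y$. The set where it is not a norm has $\Ha^n$-null image. Given $\lambda>1$, almost all of the remaining set is covered by countably many disjoint compact sets, on each of which
\begin{equation}\label{eq:kirchheim}
s(y-y')\le d(\varphi(y),\varphi(y'))\le\lambda\,s(y-y')
\end{equation}
for some norm $s$. We also use the coarea inequality \cite[2.10.25]{Fed}: if $f$ is a Lipschitz map from a metric space $A$ to $\R^k$ or $S^k$, $k\le n$, then
\[
\int^*\Ha^{n-k}(f^{-1}(y))\,d\Ha^k(y)\le c(n)\LIP(f)^k\,\Ha^n(A).
\]

\subsection{Jacobians}
A \emph{Jacobian} assigns to each seminorm $s$ on $\R^n$ a number $J(s)\ge0$, so that $J(|\cdot|)=1$ and
\begin{equation}\label{eq:jac}
J(s)\le J(s')\ \text{ if } s\le s',\qquad J(s\circ L)=|\det L|\,J(s)\ \text{ for linear }L\colon\R^n\to\R^n.
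\end{equation}
See \cite{AT,Iv09}. Any non-negative function satisfying \eqref{eq:jac} vanishes on degenerate seminorms and is continuous. Indeed, seminorms near a norm $s$ lie between $(1-\delta)s$ and $(1+\delta)s$, and those near a degenerate seminorm are dominated by a Euclidean norm of small determinant.

For a norm $s$ let $B_s$ be the unit ball and $E_s\subset B_s$ the ellipsoid of maximal volume. This \emph{John ellipsoid} is unique and hence depends continuously on $s$. The Busemann and the inscribed Riemannian Jacobians are
\[
\Jb(s)=\omega_n/\leb^n(B_s),\qquad \Ji(s)=\omega_n/\leb^n(E_s).
\]
John's inclusion $B_s\subset\sqrt n\,E_s$ and Ball's theorem that the cube has the largest volume ratio \cite[Lectures 3 and 6]{Ball} give, for every Jacobian $J$,
\begin{equation}\label{eq:john}
n^{-n/2}\Ji\le J\le\Ji,\qquad \Ji\le\frac{2^n}{\omega_n}\Jb.
\end{equation}

If $\Phi$ is a bounded measurable family of seminorms on $TM$, then $\mu^J_\Phi$ denotes the measure with density $J(\Phi_x)$ in local coordinates. A \emph{Finsler structure} is a continuous family of norms $\Phi$, and $d_\Phi$ is its length metric.

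\subsection{Orientation and degree}
Let $f\colon X\to\R^n$ be continuous and $U\subset X$ open. The Brouwer degree $\deg(f,U,y)$ is defined and locally constant for $y\notin f(\partial U)$. It vanishes for $y\notin f(\overline U)$, and it is invariant under homotopies that keep the image of $\partial U$ away from $y$. If $x$ is isolated in its fiber, the \emph{local index} is $\iota(f,x)=\deg(f,U,f(x))$ for small neighborhoods $U$ of $x$. If $y\notin f(\partial U)$ has finitely many preimages in $U$, then $\deg(f,U,y)$ is the sum of their indices. When $\Ha^n(X)<\infty$ and $f$ is Lipschitz, almost all fibers are finite by the coarea inequality.

\section{Metric currents}\label{sec:currents}

\subsection{Integer rectifiable and integral currents}
We follow \cite{AK}, and write $\norm T$ and $\bM(T)$ for the mass measure and the mass. An integer rectifiable $n$-current in a complete metric space has a \emph{parametrization}
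\begin{equation}\label{eq:param}
T=\sum_i\varphi_{i\#}\bb{\theta_i},\qquad T(u,\pi)=\sum_i\int_{K_i}\theta_i\,(u\circ\varphi_i)\det D(\pi\circ\varphi_i)\,d\leb^n.
\end{equation}
Here the $\varphi_i$ are bi-Lipschitz maps with disjoint images, defined on compact sets $K_i\subset\R^n$, and $\theta_i\in L^1(K_i,\Z)$. After subdividing, the $\theta_i$ may be taken constant. At $x=\varphi_i(y)$ we set $\theta_T(x)=|\theta_i(y)|$ and $V_T(x)=(\R^n,\md_y\varphi_i)$; elsewhere $\theta_T=0$. The current is \emph{integral} if $\partial T$ has finite mass.

We use the compactness, slicing and closure theorems \cite[Theorems 5.2, 5.6, 5.7 and 8.5]{AK}, the homotopy formula \cite[Proposition 3.3]{BMW}, and the following case of a theorem of Wenger \cite[Theorem 1.4]{Wen}.

\begin{theorem}\label{thm:wenger}
If integral $n$-cycles $Z_k$ in $\ell^\infty$ have bounded mass and converge weakly to $0$, then $Z_k=\partial B_k$ for integral currents $B_k$ with $\bM(B_k)\to0$.
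\end{theorem}

Compactly supported integral currents in $\R^N$ are those of Federer--Fleming \cite[Theorem 11.1]{AK}. Polyhedral chains will always have integer coefficients. Two cycles with compact support in an open set $W\subset\R^N$ are \emph{homologous in $W$} if their difference bounds an integral current with compact support in $W$. The deformation theorem, the isoperimetric inequality and the approximation theorem \cite[4.2.9, 4.2.10, 4.2.20]{Fed} give the following.

\begin{theorem}\label{thm:federer}
Let $W\subset\R^N$ be open. In this statement all currents are integral, have positive dimension and have compact support in $W$.
\begin{itemize}
\item[(a)] If $\partial B$ is polyhedral, then $\partial B=\partial B'$ for a polyhedral chain $B'$ with $\bM(B')\le c(N)(\bM(B)+\bM(\partial B))$.
\item[(b)] If $Z_j$ are cycles in a fixed compact subset of $W$ and $\bM(Z_j)\to0$, then $Z_j=\partial B_j$ for large $j$, where $\bM(B_j)\to0$.
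\item[(c)] For every cycle $S$ and small $\delta>0$ there are a polyhedral chain $P$ in $\bar N_\delta(\spt S)$ and a $C^1$ diffeomorphism $f$ of $\R^N$, which is $(1+\delta)$-bi-Lipschitz for the Euclidean norm, such that $|f-\mathrm{id}|\le\delta$ and $\bM(P-f_\#S)+\bM(\partial P)\le\delta$.
\end{itemize}
\end{theorem}

\subsection{Volumes of currents}
An \emph{integrand} is a function $I(m,s)\ge0$ of an integer $m$ and a seminorm $s$ on $\R^n$ which satisfies \eqref{eq:jac} in $s$, is even and subadditive in $m$, and is bounded by $|m|\Ji(s)$. We regard a Jacobian $J$ as the integrand $|m|J(s)$. For $T$ as in \eqref{eq:param} let
\[
\mu^I_T=\sum_i\varphi_{i\#}\big(I(\theta_i,\md\varphi_i)\,\leb^n\on K_i\big),
\]
and let $\bM^I(T)$ be its total measure. By \eqref{eq:jac} and a change of variables, this is independent of the parametrization. Kirchheim's area formula gives
\begin{equation}\label{eq:densities}
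\mu^{\Jb}_T=\theta_T\,\Ha^n,\qquad \mu^{\Ji}_T=\theta_T\,v(V_T)\,\Ha^n.
\end{equation}
The mass measure also comes from a Jacobian \cite[Theorem 9.5]{AK}. Hence \eqref{eq:john} yields
\begin{equation}\label{eq:compare}
\mu^I_T\le n^{n/2}\norm T,\qquad \norm T\le n^{n/2}\mu^J_T
\end{equation}
for all integrands $I$ and Jacobians $J$. Moreover,
\begin{equation}\label{eq:sub}
\mu^I_{T+T'}\le\mu^I_T+\mu^I_{T'},\qquad \mu^I_{f_\#T}\le f_\#\mu^I_T\quad\text{if }\LIP(f)\le1.
\end{equation}
The first inequality is seen in a common parametrization, and by \eqref{eq:compare} it extends to series converging in mass. So it suffices to check the second on pieces where $f\circ\varphi_i$ is either bi-Lipschitz or has null image. In the first case it follows from monotonicity in $s$, and in the second the pushforward is zero.

A space $Y$ bi-Lipschitz to a closed oriented Riemannian manifold carries a cycle $\bb Y$ of multiplicity one, and we put $\mu^J_Y=\mu^J_{\bb Y}$. If the metric of $Y$ agrees locally with $d_\Phi$ for a Finsler structure $\Phi$, then $\mu^J_Y=\mu^J_\Phi$.

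\subsection{The relaxed volume}
Fix a Jacobian $J$ and let $Q=[0,1]^n$. Given a seminorm $s$, choose a linear map $A\colon\R^n\to\ell^\infty$ with $\norm{A\,\cdot}=s$ and define
\begin{equation}\label{eq:relaxed}
\hJ(m,s)=\inf\big\{\bM^J(R):\ R\in\bI_n(\ell^\infty),\ \partial R=m\,\partial A_\#\bb Q\big\}.
\end{equation}
If $\norm{A'\,\cdot}\le\norm{A\,\cdot}$, then $Ay\mapsto A'y$ extends to a $1$-Lipschitz self-map of $\ell^\infty$. By \eqref{eq:sub}, $\hJ(m,s)$ is therefore independent of $A$ and monotone in $s$. If $A$ takes values in $\ell^\infty_N\subset\ell^\infty$, we may project and truncate coordinates, so it is enough to consider compactly supported $R$ in $\ell^\infty_N$.

\begin{lemma}\label{lem:tiling}
Let $A$ be an injective affine map from $\R^n$ to $\ell^\infty$ or $\ell^\infty_N$, and let $s$ be the norm induced by its linear part. Let $\Omega\subset\R^n$ be bounded and open, $m\in\Z$ and $\delta>0$. There is an integral cycle $Z$ such that $R=mA_\#\bb\Omega+Z$ satisfies
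\[
\exc\big(\mu^J_R,\ \hJ(m,s)\,A_\#(\leb^n\on\Omega)\big)<\delta.
\]
In particular $\bM^J(R)<\hJ(m,s)\leb^n(\Omega)+\delta$. If the target is $\ell^\infty_N$, then $Z$ can be chosen homologous to zero in any given neighborhood of $A(\overline\Omega)$.
\end{lemma}

\begin{proof}
We may assume that $A$ is linear. Take a competitor $R_0$ in \eqref{eq:relaxed} with $c=\bM^J(R_0)$ close to $\hJ(m,s)$. For each cube $q=y_q+j^{-1}Q\subset\Omega$ with $y_q\in j^{-1}\Z^n$, let $R_q$ be the image of $R_0$ under $z\mapsto Ay_q+z/j$. Put $Z=\sum_q(R_q-mA_\#\bb q)$. If $0\le u\le1$ is $1$-Lipschitz, then
\[
\int u\,d\mu^J_{R_q}\le j^{-n}\Big(c\,u(Ay_q)+\int\min\{1,\norm z/j\}\,d\mu^J_{R_0}(z)\Big)\le c\int_qu\circ A\,d\leb^n+o(j^{-n}),
\]
uniformly in $u$ and $q$. The part of $\Omega$ not covered by the cubes has measure tending to zero as $j\to\infty$. The estimate now follows from \eqref{eq:sub}. In $\ell^\infty_N$ we take $R_0$ with compact support. Then each cycle $R_q-mA_\#\bb q$ bounds a cone in a ball of radius $O(1/j)$ about $Ay_q$.
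\end{proof}

\begin{lemma}\label{lem:relaxed}
The function $\hJ$ is an integrand and $\hJ(m,s)\le|m|J(s)$. Equality holds if $J=\Ji$.
\end{lemma}

\begin{proof}
The upper bound, evenness and subadditivity follow from the definition and \eqref{eq:sub}. For a norm $s$ and an invertible $L$, Lemma \ref{lem:tiling} with $\Omega=L(\inte Q)$ gives $\hJ(m,s\circ L)\le|\det L|\,\hJ(m,s)$. The same inequality for $L^{-1}$ gives equality. If $s$ or $L$ is degenerate, both sides vanish.

The last assertion is Ivanov's semi-ellipticity theorem \cite{Iv09}; we recall the argument. We may assume that $s$ is a norm whose John ellipsoid is the Euclidean unit ball, so that $\Ji(s)=1$. By John's theorem \cite[Lecture 3]{Ball} there are unit vectors $u_l$ and numbers $c_l>0$ with $|\langle u_l,\cdot\rangle|\le s$ and $\sum c_l\,u_l\otimes u_l=\mathrm{id}$. Then $\sum c_l=n$, and $|\sum c_la_lu_l|^2\le\sum c_la_l^2$ for all real $a_l$. Choose functionals $\xi_l$ on $\ell^\infty$ of norm at most one with $\xi_l\circ A=\langle u_l,\cdot\rangle$. The map $\pi=\sum c_l\xi_lu_l$ satisfies $\pi\circ A=\mathrm{id}$.

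Let $\varphi$ be a chart of a competitor $R$. At almost every point, take an orthonormal basis $e_1,\dots,e_n$ for the John ellipsoid of $\md\varphi$. Since $|D(\xi_l\circ\varphi)|\le\md\varphi$, we have $\sum_j(D(\xi_l\circ\varphi)e_j)^2\le1$, and so $\sum_j|D(\pi\circ\varphi)e_j|^2\le n$. Hadamard's inequality and the inequality of means give
\[
|\det D(\pi\circ\varphi)|\le|\det(e_1,\dots,e_n)|^{-1}=\Ji(\md\varphi).
\]
As $R(1,\pi)$ depends only on $\partial R$, we conclude that $|m|=|R(1,\pi)|\le\bM^{\Ji}(R)$.
\end{proof}

For $V=(\R^n,s)$ we have $\beta(m,V)=\widehat{\Jb}(m,s)/\Jb(s)$ and $v(V)=\Ji(s)/\Jb(s)$. Thus $\beta$ is well defined, and \eqref{eq:beta} follows from \eqref{eq:john} and Lemma \ref{lem:relaxed}. Furthermore,
\begin{equation}\label{eq:relaxed-densities}
\mu^{\hJ}_T=\beta(\theta_T,V_T)\,\Ha^n\ \text{ if }J=\Jb,\qquad \mu^{\hJ}_T=\theta_T\,v(V_T)\,\Ha^n\ \text{ if }J=\Ji.
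\end{equation}

\section{The local index as a multiplicity}\label{sec:index}

In this section $X$ is a metric $n$-manifold with $\Ha^n(X)<\infty$. Write $X$ as a disjoint union $P\cup\bigcup_iE_i$, where $P$ is purely $n$-unrectifiable and $E_i=\varphi_i(K_i)$ are bi-Lipschitz images of compact sets $K_i\subset\R^n$. Extend $\varphi_i^{-1}$ to a Lipschitz map $f_i\colon X\to\R^n$. Put $\theta_i(y)=\iota(f_i,\varphi_i(y))$ for almost every $y\in K_i$, and $\theta_i=0$ outside $K_i$. Whenever $f_i^{-1}(y)$ is finite,
\begin{equation}\label{eq:theta}
\theta_i(y)=\deg(f_i,N_t(E_i),y)\quad\text{for all small }t>0,
\end{equation}
so $\theta_i$ is measurable. Define $\theta=|\theta_i\circ f_i|$ on $E_i$ and $\theta=0$ on $P$. The following theorem gives (1)$\iff$(2) in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:index}
Condition {\rm(2)} of Theorem \ref{thm:main} holds with the constant $D$ if and only if $\theta\le D$ almost everywhere. The space $X$ has a fundamental cycle $T$ if and only if $\theta\in L^1(\Ha^n)$. In that case $T$ is unique and $\theta_T=\theta$.
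\end{theorem}

We need three lemmas.

\begin{lemma}\label{lem:unrect}
Let $f\colon X\to\R^n$ be Lipschitz. For almost every $y\in\R^n$, the index of $f$ vanishes at all points of $P\cap f^{-1}(y)$.
\end{lemma}

\begin{proof}
The maximal function $\Lambda(y)=\sup_{r>0}r^{-n}\Ha^n(f^{-1}(B(y,r)))$ of the finite measure $f_\#\Ha^n$ is finite almost everywhere. Below, $c$ denotes constants depending only on $n$ and $\LIP(f)$. We first show that any distinct $y,y'$ with finite fibers are joined by a path $\gamma$ with
\begin{equation}\label{eq:path}
\Ha^1(f^{-1}(\gamma))\le c\,|y-y'|\,(\Lambda(y)+\Lambda(y')).
\end{equation}
Let $r=|y-y'|$. The set $\{2^{-j-1}r\le|f-y|<2^{-j}r\}$ has measure at most $\Lambda(y)(2^{-j}r)^n$, and on it the map $(f-y)/|f-y|$ is $c2^j/r$-Lipschitz. Applying the coarea inequality and summing over $j\ge0$ gives
\[
\int^*_{S^{n-1}}\Ha^1\big(f^{-1}(\{y+tw:0<t<r\})\big)\,d\Ha^{n-1}(w)\le c\,r\Lambda(y).
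\]
The same holds for $y'$. Consider the $(n-1)$-disc of radius $r/2$ centered at $(y+y')/2$ and orthogonal to $y-y'$. After scaling by $1/r$, its radial projections from $y$ and $y'$ are bi-Lipschitz with universal constants. Averaging over $z$ in this disc, we find a path $\gamma=[y,z]\cup[z,y']$ satisfying \eqref{eq:path}.

For $k\in\N$ let $A_k$ be the set of $x\in X$ such that the fiber through $x$ is finite and meets $B(x,3/k)$ only in $x$, $\Lambda(f(x))\le k$, and $\iota(f,x)\ne0$. Let $x,x'\in A_k$ with $0<d(x,x')<1/k$. Then $y=f(x)$ and $y'=f(x')$ are distinct. For $0<t<d(x,x')$, the closed ball of radius $t$ about $x$ contains no preimage of $y'$, and no preimage of $y$ other than $x$. Hence
\[
\deg(f,B(x,t),y)=\iota(f,x)\ne0=\deg(f,B(x,t),y'),
\]
and $\gamma$ must meet $f(\partial B(x,t))$. So the $1$-Lipschitz function $d(x,\cdot)$ takes all these values $t$ on $f^{-1}(\gamma)$, and \eqref{eq:path} yields $d(x,x')\le2ck|f(x)-f(x')|$.

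Thus $A_k$ is a finite union of sets on which $f$ is bi-Lipschitz, and $\Ha^n(P\cap A_k)=0$. The conclusion holds for every $y$ outside the null set $\bigcup_kf(P\cap A_k)$ that has a finite fiber and satisfies $\Lambda(y)<\infty$.
\end{proof}

\begin{lemma}\label{lem:local}
If Lipschitz maps $f,g\colon X\to\R^n$ agree on a compact set $K$, then for almost every $y\in\R^n$,
\[
\sum_{x\in K\cap f^{-1}(y)}\iota(f,x)=\sum_{x\in K\cap g^{-1}(y)}\iota(g,x).
\]
\end{lemma}

\begin{proof}
Let $p_j$ be the nearest point projection onto the closed ball of radius $1/j$ about $0$ in $\R^n$. The maps $g_j=f-p_j\circ(f-g)$ agree with $g$ near $K$ and converge uniformly to $f$. They and $f$ have a common Lipschitz constant $L$.

Let $U=N_t(K)$, and suppose that $y\notin f(\overline U\setminus K)$ has finite fibers under $f$ and $g$. The left sum is $\deg(f,U,y)$, which equals $\deg(g_j,U,y)$ for large $j$. This is the right sum unless $y\in g_j(\overline U\setminus K)$. So, up to a null set, the sums differ only on
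\[
f(\overline U\setminus K)\cup\liminf_{j\to\infty}g_j(\overline U\setminus K).
\]
By Fatou's lemma this set has measure at most $2L^n\Ha^n(\overline U\setminus K)$, which tends to zero with $t$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $g\colon X\to\R^n$ be Lipschitz. For almost every $z\in\R^n$, all $i$, and all $y\in K_i$ with $g(\varphi_i(y))=z$, we have $\det D_y(g\circ\varphi_i)\ne0$ and
\[
\iota(g,\varphi_i(y))=\theta_i(y)\sgn\det D_y(g\circ\varphi_i).
\]
\end{lemma}

\begin{proof}
The map $g\circ\varphi_i$ sends its critical set, and every null set, to a null set. By \cite[3.1.16]{Fed}, almost all non-critical points are covered by countably many compact sets $K\subset K_i$ on which $g\circ\varphi_i$ is injective and agrees, together with its derivative, with a $C^1$ map $h\colon\R^n\to\R^n$. Then $g=h\circ f_i$ on $\varphi_i(K)$. Lemma \ref{lem:local} shows that these two maps have the same index at the point of $\varphi_i(K)$ over $z$, for almost every $z\in h(K)$. As $h$ is a local diffeomorphism at $y\in K$, the index of $h\circ f_i$ at $\varphi_i(y)$ is $\theta_i(y)\sgn\det D_yh$.
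\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $g\colon X\to\R^n$ be Lipschitz, and bi-Lipschitz on a Borel set $E$. Then $\Ha^n(E\cap P)=0$, and preimages in $E$ of null sets are null. By Lemma \ref{lem:chain}, $|\iota(g,\cdot)|=\theta$ almost everywhere on $E$. Since the pairs $(f_i,E_i)$ are admissible in (2), the first assertion follows.

\medskip
Suppose that $\theta\in L^1(\Ha^n)$. Then $T=\sum_i\varphi_{i\#}\bb{\theta_i}$ is an integer rectifiable current. The area formula and Lemmas \ref{lem:unrect} and \ref{lem:chain} give
\begin{equation}\label{eq:formula}
T(u,g)=\int_{\R^n}\sum_{x\in g^{-1}(z)}\iota(g,x)\,u(x)\,dz
\end{equation}
for all Lipschitz $u\colon X\to\R$ and $g\colon X\to\R^n$. For $u=1$ the integrand is $\deg(g,X,z)=0$. Hence $\partial T=0$ and $T$ is integral. If $h\colon X\to M$ is Lipschitz, then $h_\#T=c\bb M$ for some $c$, by the constancy theorem. Choose a smooth map $\pi\colon M\to\R^n$ that is a positive chart on an open set $U$, and a smooth non-zero function $u\ge0$ supported in $U$. Then \eqref{eq:formula} gives $T(u\circ h,\pi\circ h)=\deg(h)\bb M(u,\pi)$. So $c=\deg h$, and $T$ is a fundamental cycle.

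\medskip
Conversely, let $S$ be any fundamental cycle. Let $g\colon X\to\R^n$ be Lipschitz and let $U\subset X$ be open with $S\on U$ integral. Write $g_\#(S\on U)=\bb\zeta$ with $\zeta\in L^1(\R^n)$. As in \cite[Lemma 4.2]{MS}, we claim that
\begin{equation}\label{eq:degree}
\zeta=\deg(g,U,\cdot)\quad\text{almost everywhere on }\R^n\setminus g(\partial U).
\end{equation}
Let $w$ be a smooth function with compact support and $\dist(\spt w,g(\partial U))>2\delta>0$. The compact set $A=g^{-1}(\bar N_\delta(\spt w))$ misses $\partial U$, so some smooth function $a$ on $M$ equals $\mathbf 1_U$ near $A$. Choose a smooth $\tilde g\colon M\to\R^n$ with $|\tilde g-g|<\delta$. Then choose a Lipschitz map $h\colon X\to M$ of degree one so close to the identity that $|\tilde g\circ h-g|<\delta$ and $a\circ h=\mathbf 1_U$ on $A$.

The boundary of $S\on U$ is supported in $\partial U$, and $\R^n$ carries no non-zero integral $(n+1)$-current. By the homotopy formula, $g_\#(S\on U)$ and $(\tilde g\circ h)_\#(S\on U)$ therefore agree outside $\bar N_\delta(g(\partial U))$. Both $w\circ\tilde g$ and $w\circ\tilde g\circ h$ vanish outside $A$. Since $h_\#S=\bb M$, we obtain
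\begin{align*}
\int w\zeta\,d\leb^n&=S\big(\mathbf 1_U\cdot(w\circ\tilde g\circ h),\tilde g\circ h\big)=\bb M\big(a\cdot(w\circ\tilde g),\tilde g\big)\\
&=\int w\deg(\tilde g,U,\cdot)\,d\leb^n=\int w\deg(g,U,\cdot)\,d\leb^n.
\end{align*}
This proves \eqref{eq:degree}.

By slicing, $S\on N_t(E_i)$ is integral for almost every $t>0$. Apply \eqref{eq:degree} to $g=f_i$ and $U=N_t(E_i)$, and let $t\to0$. In view of \eqref{eq:theta} we get $f_{i\#}(S\on E_i)=\bb{\theta_i}$, that is, $S\on E_i=\varphi_{i\#}\bb{\theta_i}$. As $\norm S(P)=0$, it follows that $S=\sum_i\varphi_{i\#}\bb{\theta_i}$. In particular $\theta=\theta_S$ is integrable.
\end{proof}

\section{Polyhedral cycles and their parametrization}\label{sec:poly}

From now on $\Ha^n(X)$ may be infinite, and $J$ is a fixed Jacobian. We first approximate cycles in $\ell^\infty_N$.

\begin{lemma}\label{lem:poly}
Let $S$ be an integral $n$-cycle with compact support in an open set $W\subset\ell^\infty_N$, let $I$ be an integrand, and let $\delta>0$. There is a polyhedral cycle $P$, homologous to $S$ in $W$, with $\exc(\mu^I_P,\mu^I_S)<\delta$.
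\end{lemma}

\begin{proof}
Take $P_j$ and $f_j$ from Theorem \ref{thm:federer}(c) with parameter $1/j$. By parts (b) and (a), $\partial P_j$ bounds a polyhedral chain of mass tending to zero in a fixed relatively compact open subset of $W$. Subtracting it, we may assume that $P_j$ is a cycle, and still $\bM(P_j-f_{j\#}S)\to0$. For large $j$, part (b) shows that $P_j$ is homologous in $W$ to $f_{j\#}S$, and hence to $S$ by the straight-line homotopy. By \eqref{eq:compare} and \eqref{eq:sub}, $\exc(\mu^I_{P_j},\mu^I_{f_{j\#}S})\to0$.

It remains to show that $\mu^I_{f_{j\#}S}\rightharpoonup\mu^I_S$. Parametrize $S$ as in \eqref{eq:param} and extend each $\varphi_i$ to a Lipschitz map on $\R^n$. The derivatives $D(f_j\circ\varphi_i)$ converge weakly in $L^2(K_i)$ to $D\varphi_i$, and their Hilbert--Schmidt norms are at most $1+1/j$ times that of $D\varphi_i$. So they converge strongly. By continuity of $I$ in $s$,
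\[
I(\theta_i,\md(f_j\circ\varphi_i))\to I(\theta_i,\md\varphi_i)\quad\text{in measure on }K_i.
\]
The left side is at most $c(N)I(\theta_i,\md\varphi_i)$, and dominated convergence applies.
\end{proof}

\begin{proposition}\label{prop:relax}
For $S$, $W$ and $\delta$ as in Lemma \ref{lem:poly}, there is a polyhedral cycle $P$, homologous to $S$ in $W$, with $\exc(\mu^J_P,\mu^{\hJ}_S)<\delta$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:poly} with $I=\hJ$ gives a polyhedral cycle $P'$ with $\exc(\mu^{\hJ}_{P'},\mu^{\hJ}_S)<\delta/3$. Write $P'$ as a combination of non-overlapping simplices and apply Lemma \ref{lem:tiling} to each of them. This gives an integral cycle $S'$ with $\exc(\mu^J_{S'},\mu^{\hJ}_{P'})<\delta/3$. Finally apply Lemma \ref{lem:poly} to $S'$ with $I=J$ and $\delta/3$. Each step preserves the homology class in $W$.
\end{proof}

Given $\epsilon>0$, the distances to the points of a finite $\epsilon/2$-dense set define a map $F\colon X\to\ell^\infty_N$, with $N>n$, such that
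\begin{equation}\label{eq:F}
d(x,y)-\epsilon\le\norm{F(x)-F(y)}\le d(x,y).
\end{equation}
For a Lipschitz map $G\colon M\to\ell^\infty_N$ let $\mu^J_G$ be the measure on $M$ associated with the seminorms $\norm{DG\,\cdot}$.

\begin{proposition}\label{prop:realize}
Let $T$ be a fundamental cycle of $X$, let $F$ satisfy \eqref{eq:F}, and let $P$ be a polyhedral cycle homologous to $F_\#T$ in $W=N_\epsilon(F(X))$. There is a Lipschitz map $G\colon M\to\ell^\infty_N$ with
\[
\sup_M\norm{G-F}\le\kappa(7\epsilon)+6\epsilon\qquad\text{and}\qquad G_\#\mu^J_G=\mu^J_P.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to simplicial chains.}
Take a smooth triangulation of $M$ whose simplices have $d$-diameter at most $\epsilon/2$. We denote its positively oriented $n$-simplices by $\sigma$ and its $(n-1)$-simplices by $\tau$, and we choose interior points $x_\sigma$ and $x_\tau$. Let $G_0$ be affine on each simplex and equal to $F$ at the vertices. It is Lipschitz on $M$, and $\norm{G_0-F}\le\epsilon/2$.

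Choose a Lipschitz map $h\colon X\to M$ of degree one with $\norm{G_0\circ h-F}<\epsilon$. The straight-line homotopy shows that $F_\#T$ is homologous in $W$ to $G_{0\#}h_\#T=G_{0\#}\bb M$. By Theorem \ref{thm:federer}(a),
\[
P=G_{0\#}\bb M+\partial R
\]
for a polyhedral chain $R$ in $W$.

Put $\rho=\kappa(7\epsilon)+4\epsilon$. Let $Q_\tau$ be the closed ball of radius $\rho$ about $F(x_\tau)$, and $Q_\sigma$ that of radius $\rho+\epsilon$ about $F(x_\sigma)$. These are cubes, $G_0(\tau)\subset Q_\tau$, and $Q_\tau\subset Q_\sigma$ if $\tau\subset\sigma$. Let $\Sigma$ be a triangulation of a large cube, of mesh at most $\epsilon$, in which $P$ and $R$ are simplicial chains, and in which all $Q_\tau$, all $Q_\sigma$ and the images under $G_0$ of all simplices of $M$ are subcomplexes. Then $G_0$ is cellular, and its cellular chain map agrees with the pushforward of currents.

\medskip
\emph{Step 2: distributing $P$ among the simplices of $M$.}
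Assign each simplex of $P$ and of $R$, with its coefficient, to one $\sigma$ such that it meets $N_\epsilon(F(\sigma))$. This gives decompositions $P=\sum P_\sigma$ and $R=\sum R_\sigma$. Put
\[
Z_\sigma=P_\sigma-G_{0\#}\sigma-\partial R_\sigma.
\]
Then $\sum_\sigma Z_\sigma=0$, and both $P_\sigma$ and $Z_\sigma$ are supported in $B(F(x_\sigma),3\epsilon)$.

Fix an oriented $n$-simplex $\Delta$ of $\Sigma$ that occurs in some $Z_\sigma$, and let $c_\Delta(\sigma)$ be its coefficient in $Z_\sigma$. Then $\sum_\sigma c_\Delta(\sigma)=0$. By \eqref{eq:F}, the points $x_\sigma$ with $c_\Delta(\sigma)\ne0$ form a set of diameter at most $7\epsilon$. They thus lie in a connected open set $U$ of diameter at most $\kappa(7\epsilon)$.

Removing the $(n-2)$-skeleton does not disconnect $U$. So the graph whose vertices are the $\sigma$ meeting $U$, and whose edges are the $\tau$ meeting $U$, is connected. An integer function with sum zero on a connected graph is the divergence of an integer flow. As $M$ is oriented, this means that there is an integral $(n-1)$-cochain $b_\Delta$, supported on the $\tau$ that meet $U$, with $b_\Delta(\partial\sigma)=c_\Delta(\sigma)$ for all $\sigma$. If $b_\Delta(\tau)\ne0$, then $d(x_\tau,x_\sigma)\le\kappa(7\epsilon)+\epsilon/2$ for some $\sigma$ with $\Delta\subset B(F(x_\sigma),3\epsilon)$, and so $\Delta\subset Q_\tau$.

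Define $\Gamma\tau=\sum_\Delta b_\Delta(\tau)\Delta$. This is an $n$-chain in $Q_\tau$, and $\Gamma\partial\sigma=Z_\sigma$. Taking boundaries,
\begin{equation}\label{eq:chain}
\partial P_\sigma=(G_{0\#}+\partial\Gamma)(\partial\sigma).
\end{equation}

\medskip
\emph{Step 3: construction of a continuous map.}
Let $Q$ be one of the cubes $Q_\tau,Q_\sigma$. Its skeleton $Q^{(n-1)}$ is $(n-2)$-connected. Since $n\ge3$, the Hurewicz theorem identifies $\pi_{n-1}(Q^{(n-1)})$ with $H_{n-1}(Q^{(n-1)})$, the group of simplicial $(n-1)$-cycles in $Q$.

Set $G=G_0$ on the $(n-2)$-skeleton of $M$. In the interior of each $\tau$, pinch off a sphere and use it to add to $G_0|_\tau$ a map $S^{n-1}\to Q_\tau^{(n-1)}$ representing $\partial\Gamma\tau$. This defines $G\colon\tau\to Q_\tau^{(n-1)}$ with unchanged boundary values and with $G_\#\tau=G_{0\#}\tau+\partial\Gamma\tau$ as cellular chains.

Now fix $\sigma$ and write $P_\sigma=\Delta_1+\dots+\Delta_l$, where each simplex is oriented to have a positive coefficient and is repeated accordingly. Choose disjoint $n$-simplices $\sigma_1,\dots,\sigma_l$ in the interior of $\sigma$. Let $G$ map $\sigma_j$ affinely onto $\Delta_j$, preserving orientation. The set $Y_\sigma=\sigma\setminus\bigcup_j\inte\sigma_j$ is a connected oriented manifold with boundary, and $G$ maps $\partial Y_\sigma$ into $Q_\sigma^{(n-1)}$. The only obstruction to extending this map over $Y_\sigma$ lies in
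\[
H^n\big(Y_\sigma,\partial Y_\sigma;\pi_{n-1}(Q_\sigma^{(n-1)})\big)\cong H_{n-1}(Q_\sigma^{(n-1)}),
\]
see \cite[Chapter 8]{Spa}. It equals $G_*[\partial Y_\sigma]=G_\#\partial\sigma-\partial P_\sigma$, which is zero by \eqref{eq:chain}. We obtain a continuous map $G$ on $M$ that sends $Y=\bigcup_\sigma Y_\sigma$ into $\Sigma^{(n-1)}$. Since $G(\sigma)\subset Q_\sigma$, we have $\norm{G-F}\le\rho+3\epsilon/2$.

\medskip
\emph{Step 4: making the map Lipschitz.}
The map $G$ is Lipschitz on the union of all the small simplices $\sigma_j$. It is therefore a uniform limit of Lipschitz maps $M\to\ell^\infty_N$ that agree with it there. On $Y$, compose such a map with a Lipschitz retraction of a neighborhood of the polyhedron $\Sigma^{(n-1)}$ onto $\Sigma^{(n-1)}$. This does not change the values on $\partial Y$. So we may assume that $G$ is Lipschitz, $\norm{G-F}\le\rho+2\epsilon$, and still $G(Y)\subset\Sigma^{(n-1)}$.

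Then $DG$ has rank less than $n$ almost everywhere on $Y$, so $\mu^J_G(Y)=0$. Outside $Y$, the map $G$ covers each simplex of $P$ affinely, as many times as its multiplicity. Hence $G_\#\mu^J_G=\mu^J_P$.
\end{proof}

\section{Approximation by Lipschitz and Riemannian manifolds}\label{sec:approx}

This section proves the existence statements in Theorem \ref{thm:measures}, for any Jacobian $J$.

\begin{theorem}\label{thm:upper}
Let $T$ be a fundamental cycle of $X=(M,d)$ and let $\nu\ge\mu^{\hJ}_T$ be a finite Borel measure. There are metrics $d_k$ on $M$, bi-Lipschitz equivalent to the Riemannian distance, such that $d_k\to d$ uniformly and $\mu^J_{(M,d_k)}\rightharpoonup\nu$. If $X$ is geodesic, the $d_k$ can be taken to be Finsler distances, and smooth Riemannian distances if moreover $J=\Ji$.
\end{theorem}

Let $G\colon M\to\ell^\infty_N$ be smooth and let $\Phi$ be a Finsler structure. We call $(G,\Phi)$ an \emph{$\epsilon$-model} of $X$ if $\norm{DG\,\cdot}\le\Phi$ and
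\[
\big|\,\norm{G(x)-G(y)}-d(x,y)\big|\le\epsilon\qquad\text{for all }x,y\in M.
\]

\begin{lemma}\label{lem:models}
Under the assumptions of Theorem \ref{thm:upper}, there are $\epsilon_k$-models $(G_k,\Phi_k)$ with $0<\epsilon_k\to0$ and $\mu^J_{\Phi_k}\rightharpoonup\nu$. If $J=\Ji$, the $\Phi_k$ can be taken smooth and Riemannian.
\end{lemma}

\begin{proof}
Write $\mu=\mu^{\hJ}_T$. Fix $\epsilon>0$ and a map $F$ satisfying \eqref{eq:F}. By Proposition \ref{prop:relax} and \eqref{eq:sub}, there is a polyhedral cycle $P$, homologous to $F_\#T$ in $N_\epsilon(F(X))$, with $\exc(\mu^J_P,F_\#\mu)<\epsilon$. Let $G$ be given by Proposition \ref{prop:realize}, and put $\eta=\kappa(7\epsilon)+7\epsilon$.

For a $1$-Lipschitz function $u\colon X\to[0,1]$, define
\[
\tilde u(z)=\min\Big\{1,\ \inf_{x\in X}\big(u(x)+\norm{z-F(x)}\big)\Big\}.
\]
This function is $1$-Lipschitz, takes values in $[0,1]$, and satisfies $u-\epsilon\le\tilde u\circ F\le u$. Hence $u\le\tilde u\circ G+\eta$, and
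\[
\int u\,d\mu^J_G\le\int\tilde u\,d\mu^J_P+\eta\,\bM^J(P)\le\int u\,d\mu+\epsilon+\eta\,(\mu(X)+\epsilon).
\]
So $\exc(\mu^J_G,\mu)\to0$ on $X$ as $\epsilon\to0$. Also, $\norm{G(x)-G(y)}$ differs from $d(x,y)$ by at most $2\eta-\epsilon$.

By mollification, $G$ is a uniform limit of smooth maps $G^j$ whose derivatives are bounded and converge to $DG$ almost everywhere. Let $\Phi^j$ be the sum of $\norm{DG^j\,\cdot}$ and $1/j$ times the Riemannian norm. As $J$ is continuous, $\mu^J_{\Phi^j}\to\mu^J_G$ in total variation. For large $j$ the pair $(G^j,\Phi^j)$ is a $2\eta$-model. If $J=\Ji$, replace $\Phi^j$ by the continuous Riemannian metric defined by its John ellipsoids. This metric dominates $\Phi^j$ and has the same volume. Then replace it by a slightly larger smooth one.

Letting $\epsilon\to0$ along a suitable sequence, we obtain $\epsilon_k$-models $(G_k,\Phi_k)$ with $\mu^J_{\Phi_k}\rightharpoonup\nu_0\le\mu\le\nu$. Each $\mu^J_{\Phi_k}$ has full support, so there are smooth functions $w_k\ge0$ with $w_k\mu^J_{\Phi_k}\rightharpoonup\nu-\nu_0$. Replacing $\Phi_k$ by $(1+w_k)^{1/n}\Phi_k$ completes the proof.
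\end{proof}

For an $\epsilon$-model we have $d_\Phi\ge d-\epsilon$, but $d_\Phi$ may be much larger than $d$. The next lemma corrects this.

\begin{lemma}\label{lem:shortcuts}
Let $X$ be geodesic and let $(G,\Phi)$ be an $\epsilon$-model, $0<\epsilon\le1$. For all small $r>0$ there is a Finsler structure $\Phi_r$ with
\[
|d_{\Phi_r}-d|\le(12\diam X+64)\sqrt\epsilon,
\]
such that $\mu^J_{\Phi_r}\to\mu^J_\Phi$ in total variation as $r\to0$. If $\Phi$ is smooth and Riemannian, so is $\Phi_r$.
\end{lemma}

\begin{proof}
Put $\delta=\sqrt\epsilon$ and $a=(\diam X+4)\delta$.

\medskip
\emph{Step 1: arcs.}
Take a finite set that is $\delta/2$-dense for the metric $d+d_\Phi$. For each ordered pair $(p,q)$ of its points, approximate a constant speed $d$-geodesic from $p$ to $q$ uniformly by a smooth embedded arc $\gamma\colon[0,1]\to M$. Since $n\ge3$, the arcs can be chosen pairwise disjoint. Writing $\ell=d(p,q)$, we arrange that
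\[
d_\Phi(\gamma(0),p)<\delta/2,\quad d_\Phi(\gamma(1),q)<\delta/2,\quad d(\gamma(t),\gamma(t'))\le\ell|t-t'|+\epsilon.
\]
Extend $\alpha=G\circ\gamma$ by constants to $\R$. Then $\norm{\alpha(t)-\alpha(t')}\le\ell|t-t'|+2\epsilon$. So the average $t\mapsto\delta^{-1}\int_t^{t+\delta}\alpha$ has speed at most $\ell+2\delta$ and is within $\ell\delta+2\epsilon$ of $\alpha$. Mollify this average slightly, and extend its difference from $\alpha$ from the arcs to $M$. We get a smooth map $u\colon M\to\ell^\infty_N$ with
\[
\norm u\le a,\qquad \norm{((G+u)\circ\gamma)'}\le\ell+2\delta\quad\text{for each arc }\gamma.
\]

There is a smooth Riemannian metric $g$ on $M$ with $\norm{D(G+u)\,\cdot}\le|\cdot|_g$ everywhere and $|\gamma'|_g=\ell+3\delta$ along each arc. Indeed, along $\gamma$ prescribe this length for $\gamma'$, declare a smooth complementary bundle orthogonal to $\gamma'$, and make $g$ large on that bundle. By the Cauchy--Schwarz inequality, the required bound then holds strictly along $\gamma$. It persists near $\gamma$ for any smooth extension, and we patch with a large metric away from the arcs.

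\medskip
\emph{Step 2: the new structure.}
Choose disjoint coordinate neighborhoods of the arcs in which they are straight segments. Let $U_r$ be the union of the Euclidean $r$-neighborhoods of these segments. For small $r$, take a smooth function $0\le\chi_r\le1$ with $\chi_r=1$ on $U_{2r}$, $\chi_r=0$ outside $U_{3r}$, and $|d\chi_r|\le2/r$ in these coordinates. Set $G_r=G+\chi_ru$. Fix $\Lambda$ with $\norm{DG\,\cdot}+\norm{Du\,\cdot}\le\Lambda|\cdot|_g$. Let $\alpha_1,\alpha_2,\alpha_3$ be a smooth partition of unity subordinate to $U_{2r}$, $U_{4r}\setminus\overline U_r$ and $M\setminus\overline U_{3r}$, and define
\[
\Phi_r^2=\alpha_1\,g+2\alpha_2\,(\Lambda^2g+a^2\,d\chi_r^2)+\alpha_3\,\Phi^2.
\]
Each of $g$, $2(\Lambda^2g+a^2d\chi_r^2)$ and $\Phi^2$ dominates $\norm{DG_r\,\cdot}^2$ where its coefficient is positive. Hence $\norm{DG_r\,\cdot}\le\Phi_r$, and
\[
d_{\Phi_r}(x,y)\ge\norm{G_r(x)-G_r(y)}\ge d(x,y)-\epsilon-2a.
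\]

We have $\Phi_r=|\cdot|_g$ on $U_r$ and $\Phi_r=\Phi$ outside $U_{4r}$. On a fixed neighborhood of the arcs,
\begin{equation}\label{eq:rankone}
\Phi(w)\le\Lambda'|w|,\qquad \Phi_r(w)\le\Lambda'|w|+\sqrt2\,a\,|d\chi_r(w)|,
\end{equation}
with $\Lambda'$ independent of $r$. The only unbounded term has rank one, so $J(\Phi_r)=O(1/r)$ by \eqref{eq:jac}. As $U_{4r}$ has Euclidean volume $O(r^{n-1})$, we get $\mu^J_{\Phi_r}(U_{4r})=O(r^{n-2})\to0$. This proves the convergence of the measures.

\medskip
\emph{Step 3: the upper bound for distances.}
Fix $r_0>0$ so small that $\Lambda'r_0\le\delta$ and \eqref{eq:rankone} holds on $\overline U_{r_0}$. A point of $U_{r_0}$ can be joined to $M_0=M\setminus U_{r_0}$ by moving straight away from the nearest point of the segment. Along this path $\int|d\chi_r|\le2$. So it has $\Phi$-length at most $\delta$ and $\Phi_r$-length at most $\delta+3a$.

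Since $n\ge3$, any $x,y\in M_0$ are joined by a path of $\Phi$-length less than $d_\Phi(x,y)+\delta$ that misses the arcs. By compactness of $M_0\times M_0$, these paths can be chosen to miss $U_{4r}$ for all small $r$. Consequently
\[
d_{\Phi_r}\le d_\Phi+5\delta+6a\quad\text{on }M\times M.
\]
Given $x,y\in M$, there is an arc $\gamma$ with $\ell\le d(x,y)+\delta$ whose endpoints are within $d_\Phi$-distance $\delta$ of $x$ and $y$. Its $\Phi_r$-length is $\ell+3\delta$. Therefore
\[
d_{\Phi_r}(x,y)\le2(6\delta+6a)+\ell+3\delta\le d(x,y)+16\delta+12a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take the models of Lemma \ref{lem:models}. If $X$ is geodesic, apply Lemma \ref{lem:shortcuts} to each of them with $r$ sufficiently small. In general, put $\varrho_k(x,y)=\norm{G_k(x)-G_k(y)}$ and
\[
d_k=\min\{d_{\Phi_k},\ \varrho_k+\epsilon_k\}.
\]
This is a metric, because $\varrho_k$ is a pseudometric with $\varrho_k\le d_{\Phi_k}$. It agrees with $d_{\Phi_k}$ whenever one of the two is less than $\epsilon_k$. Hence it is bi-Lipschitz equivalent to the Riemannian distance, and $\mu^J_{(M,d_k)}=\mu^J_{\Phi_k}$. Finally $\varrho_k\le d_k\le\varrho_k+\epsilon_k$, so $|d_k-d|\le2\epsilon_k$.
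\end{proof}

\section{Construction of a fundamental cycle}\label{sec:lower}

It remains to show that the measure $\mu^{\hJ}_T$ in Theorem \ref{thm:upper} cannot be lowered. Here the approximating manifolds may have any topological type.

\begin{theorem}\label{thm:lower}
Let $X$ be a metric $n$-manifold, and let $X_k$ be metric spaces bi-Lipschitz to closed, connected, oriented Riemannian $n$-manifolds. Suppose that $\psi_k\colon X_k\to X$ are continuous $\epsilon_k$-isometries of degree one, $\epsilon_k\to0$, and that $\psi_{k\#}\mu^J_{X_k}$ converges weakly to a finite measure $\nu$. Then $X$ has a fundamental cycle $T$ with $\mu^{\hJ}_T\le\nu$.
\end{theorem}

\begin{proof}
Let $(p_i)$ be dense in $X$, and embed $X$ in $\ell^\infty$ by $x\mapsto(d(x,p_i))_i$. Define $\eta_k\colon X_k\to\ell^\infty$ by
\[
\eta_k(x)_i=\inf_{x'\in X_k}\big(d_{X_k}(x,x')+d(\psi_k(x'),p_i)\big).
\]
Then $\eta_k$ is $1$-Lipschitz and $\norm{\eta_k-\psi_k}\le\epsilon_k$. Its image lies in
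\[
\{z\in\ell^\infty:\ 0\le z_i\le\diam X,\ |z_i-z_j|\le d(p_i,p_j)\text{ for all }i,j\},
\]
which is compact by the Arzel\`a--Ascoli theorem. By \eqref{eq:sub}, the cycles $S_k=\eta_{k\#}\bb{X_k}$ satisfy $\mu^J_{S_k}\le\nu_k$, where $\nu_k=\eta_{k\#}\mu^J_{X_k}\rightharpoonup\nu$. Their masses are bounded by \eqref{eq:compare}. By the compactness and closure theorems, after passing to a subsequence they converge weakly to an integral cycle $T$. It is supported in $X$.

A Lipschitz map $h\colon X\to M$ has a Lipschitz extension $\bar h$ to a neighborhood of $X$ in $\ell^\infty$. For large $k$ the map $\bar h\circ\eta_k$ is uniformly close, and hence homotopic, to $h\circ\psi_k$. Thus $\bar h_\#S_k=\deg(h)\bb M$. Passing to the limit, we see that $T$ is a fundamental cycle.

\medskip
Let $\lambda>1$. Parametrize $T$ by charts that satisfy \eqref{eq:kirchheim} and have constant multiplicity. Let $\varphi\colon K\to E$ be the restriction of one of them to a compact set, with norm $s$ and multiplicity $m$. We claim that
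\begin{equation}\label{eq:claim}
\hJ(m,s)\,\leb^n(K)\le\nu(E).
\end{equation}
Since $\md\varphi\le\lambda s$ almost everywhere, this gives $\mu^{\hJ}_T(E)\le\lambda^n\nu(E)$. By inner regularity $\mu^{\hJ}_T\le\lambda^n\nu$, and the theorem follows on letting $\lambda\to1$.

To prove \eqref{eq:claim}, let $A\colon\R^n\to\ell^\infty$ be linear with $\norm{A\,\cdot}=s$. Extend $A\circ\varphi^{-1}$ to a $1$-Lipschitz map $\pi\colon\ell^\infty\to\ell^\infty$, so that $\pi_\#(T\on E)=mA_\#\bb K$. By Theorem \ref{thm:wenger}, $S_k-T=\partial B_k$ with $\bM(B_k)\to0$. Fix $r>0$. By slicing, there are $t_k\in(0,r)$ such that, with $U_k=\bar N_{t_k}(E)$, the current
\[
L_k=\partial(B_k\on U_k)-(S_k-T)\on U_k
\]
is integer rectifiable and $\bM(L_k)\le2\bM(B_k)/r$. The current
\[
R_k=\pi_\#\big(S_k\on U_k+L_k-T\on(U_k\setminus E)\big)
\]
then differs from $mA_\#\bb K$ by a cycle. By \eqref{eq:compare} and \eqref{eq:sub},
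\begin{equation}\label{eq:Rk}
\limsup_{k\to\infty}\bM^J(R_k)\le\nu(\bar N_r(E))+n^{n/2}\norm T(N_r(E)\setminus E).
\end{equation}

Let $Q'\supset K$ be an open cube with sides parallel to the axes, put $\Omega=Q'\setminus K$, and let $\delta>0$. Take $R$ from Lemma \ref{lem:tiling}. Then $R_k+R$ is an integral current with boundary $m\,\partial A_\#\bb{Q'}$. Rescaling it to a competitor in \eqref{eq:relaxed}, we find
\[
\hJ(m,s)\,\leb^n(Q')\le\bM^J(R_k+R)\le\bM^J(R_k)+\hJ(m,s)\,\leb^n(\Omega)+\delta.
\]
As $\delta$ is arbitrary, $\hJ(m,s)\leb^n(K)\le\bM^J(R_k)$. Now \eqref{eq:claim} follows from \eqref{eq:Rk} by letting $r\to0$.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:measures}]
Apply Theorem \ref{thm:upper}, and Theorem \ref{thm:lower} with $\psi_k$ the identity. For (i) take $J=\Jb$, for which $\mu^J_{(M,d_k)}=\Ha^n_{d_k}$. For (ii) take $J=\Ji$, for which $\mu^J_{(M,g_k)}=\vol_{g_k}$. In both cases $\mu^{\hJ}_T$ is given by \eqref{eq:relaxed-densities}.
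\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:index}, \eqref{eq:densities} and \eqref{eq:compare}, each of (1) and (2) is equivalent to $\theta\in L^\infty(\Ha^n)$, and the least constant in (2) is $\norm\theta_{L^\infty}$. In that case let $T$ be the fundamental cycle, so that $\theta_T=\theta$. Apply Theorem \ref{thm:measures}(i) with $\nu=\beta(\theta_T,V_T)\Ha^n$. Weak convergence gives $\limsup_k\Ha^n_{d_k}(K)\le\nu(K)$ for compact $K$. So (3) holds with $X_k=(M,d_k)$ and $C=\norm{\beta(\theta_T,V_T)}_{L^\infty}$. If $X$ is geodesic, part (ii) gives (4) with $C'=\norm{\theta_Tv(V_T)}_{L^\infty}$ in the same way.

Conversely, suppose that (3) holds with some constant $C$. Orient $X_k$ so that $\psi_k=\varphi_k^{-1}$ has degree one. The measures $\psi_{k\#}\Ha^n$ are bounded, so a subsequence converges weakly to some $\nu$. For compact $K$ and $r>0$, condition (3) gives $\nu(K)\le\nu(N_r(K))\le C\Ha^n(\bar N_r(K))$. Hence $\nu\le C\Ha^n$. By Theorem \ref{thm:lower} with $J=\Jb$, there is a fundamental cycle $T$ with $\beta(\theta_T,V_T)\le C$ almost everywhere. Then $\theta_T\le2^nC/\omega_n$ by \eqref{eq:beta}, so (1) holds. Starting from (4) and using $J=\Ji$, we likewise obtain $\theta_Tv(V_T)\le C'$ and (1).

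Since the fundamental cycle is unique, the least constants are those stated in Corollary \ref{cor:best}. The inequalities \eqref{eq:constants} now follow from \eqref{eq:beta}.
\end{proof}

\end{document}
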